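\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bs}{\backslash}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

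\title[A short construction of twisted Borcherds products]{A short construction of twisted Borcherds products on Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F41, 11F27}

\begin{abstract}
We give a short proof of the theorem of Bruinier and Yang which lifts polynomials in the $j$-invariant to Hilbert modular functions with infinite product expansions. The product is read off from the Fourier series of a theta function on a real two-dimensional torus. The group $\Sl_2(\Z)$ permutes the Fourier coefficients, so one Gaussian integral determines all of them. Neither Kloosterman sums nor the general theory of the Borcherds lift are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:1}

The products of Borcherds \cite{Bo1,Bo2} are modular forms on orthogonal groups whose exponents are Fourier coefficients of elliptic modular forms. Zagier \cite{Za} predicted a twisted version for Hilbert modular groups, which is a multiplicative counterpart of the Doi-Naganuma lift. Its existence was proved by Bruinier and Yang \cite{BY}. The aim of this paper is to give a simpler proof of their theorem.

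Fix a prime $p\equiv 1\pmod 4$, and put $F=\Q(\sqrt p)\subset\R$ and $\epsilon_p=(\frac{\cdot}{p})$. Denote by $\calO_F$, $\partial_F=(\sqrt p)$, and $x\mapsto x'$ the ring of integers, the different, and the conjugation of $F$. The group $\Gamma=\Sl_2(\calO_F)$ acts on the points $z=(z_1,z_2)$ of $\H^2$, where $z_l=x_l+iy_l$. The group $\Gamma'=\Sl_2(\Z)$ acts on the points $\tau=u+iv$ of $\H$. We set $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

\begin{theorem}[Bruinier-Yang]\label{main}
Let $f=\sum_n c(n)q^n\in\Z[j]$, and let $N\geq0$ be the order of its pole at $\infty$. There is a $\Gamma$-invariant meromorphic function $\Psi(z,f)$ on $\H^2$, symmetric in $z_1,z_2$ and defined over $F$, with the following properties.
\begin{enumerate}
\item[(i)] One has $\dv(\Psi(z,f))=\sum_{n>0}c(-n)\tilde T_n$, with the twisted Hirzebruch-Zagier divisors $\tilde T_n$ of Section \ref{sect:2}.
\item[(ii)] On the domain $y_1y_2>Np$ one has
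\[
\Psi(z,f)=\prod_{\substack{\nu\in\partial_F^{-1}\\ \nu>0}}\prod_{b\,(p)}
\left(1-e(\tfrac bp+\nu z_1+\nu'z_2)\right)^{\epsilon_p(b)c(p\nu\nu')},
\]
with normal convergence away from the poles. Constants therefore lift to $1$.
\item[(iii)] For $f,g\in\Z[j]$ one has $\Psi(z,f+g)=\Psi(z,f)\Psi(z,g)$.
\end{enumerate}
\end{theorem}

In (ii) there is no condition on the sign of $\nu'$. The detailed form of the theorem, \cite[Theorem 5.2]{BY}, also expresses $\log|\Psi(z,f)|$ through automorphic Green functions. Our proof of Theorem \ref{main} does not need that formula, and we derive it afterwards as Theorem~\ref{green}.

The proof in \cite{BY}, which builds on \cite{Br1}, expands a Green function for $\tilde T_m$ in Bessel functions, converts the resulting exponential sums into Kloosterman sums, compares with non-holomorphic Poincar\'e series, and continues in a spectral parameter. A second approach was proposed in \cite{BY} and carried out by Ehlen \cite{Eh}, who also removed the restriction to prime discriminants. It integrates $f$ against a twisted Siegel theta function, in the manner of Harvey and Moore \cite{HM} and Borcherds \cite{Bo2}. This is the work closest to ours, and we use an integral of the same kind.

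The main labor in a theta lift is to write the kernel as a Poincar\'e series, so that the integral can be unfolded. The usual method cuts the lattice into layers and applies a partial Poisson summation to each of them. The result is reassembled into vector valued theta functions of a smaller lattice, whose transformation law under the Weil representation is then invoked. See \cite[\S5]{Bo2}, \cite[Chapter 2]{Br2}, and, for a twisted kernel, \cite[\S4]{BO}. One can also absorb a twist into a vector valued input form, as in \cite{AE}, and quote \cite[Theorem 13.3]{Bo2}, but the same computation then lies inside the quoted theorem.

Our proof replaces this computation by a symmetry. We realize the kernel as the value at the origin of a smooth function $H(\tau;\alpha,\beta)$ on $\R^2/\Z^2$. A single Poisson summation shows that
\[
H(\gamma\tau;(\alpha,\beta))=H(\tau;(\alpha,\beta)\gamma),\qquad\gamma\in\Gamma'.
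\]
Thus $\Gamma'$ permutes the Fourier coefficients of $H$, and the Fourier series at the origin, sorted by orbits, is already the required Poincar\'e series. Only the coefficients of index $(n,0)$ have to be found. They involve just one layer of the lattice, on which the twist is the character $\epsilon_p$. The coefficient of index $(0,0)$, which in general produces a second theta lift and a Weyl vector, is zero. No vector valued forms occur, and no transformation law for a smaller lattice is needed.

Several ingredients are borrowed. The function $H$ is a theta function with characteristics in the classical sense, see \cite[Theorem 4.1]{Bo2}. The linear action of $\Sl_2$ on the indices is familiar from the mixed model of the Weil representation, see \cite{Ku}. The truncation of the integral, the analysis of its singularities, and the unfolding follow \cite{HM,Bo2}. Our contribution is the derivation of the Poincar\'e series from the torus, and the short self-contained proof which results. Apart from textbook material, we quote three general facts about $\Gamma$, stated in Section~\ref{sect:5}. They serve only for the multiplier system and the field of definition, where \cite{BY} relies on such facts as well.

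Section \ref{sect:2} contains the Poisson formula and Section \ref{sect:3} the argument on the torus. We evaluate the integral in Section \ref{sect:4} and prove Theorem \ref{main} in Section \ref{sect:5}. Section \ref{sect:6} treats the Green functions.

\section{Twisted Hirzebruch-Zagier divisors}
\label{sect:2}

We equip $V=\operatorname{Mat}_2(\R)$ with the quadratic form $Q(M)=\det(M)/p$ and the bilinear form $(M,M_1)=Q(M+M_1)-Q(M)-Q(M_1)$. Consider the lattice
\[
L=\left\{\kzxz{a}{\lambda}{\lambda'}{b};\; a,b\in\Z,\ \lambda\in\partial_F^{-1}\right\}
\]
and its sublattice $L^0$ defined by $\lambda\in\calO_F$. On $L$ we have
\[
(M,M_1)=\tfrac1p\,(ab_1+a_1b-\lambda\lambda_1'-\lambda'\lambda_1),
\]
so the dual of $L^0$ is $pL$. Since $\lambda\equiv\lambda'\pmod{\partial_F}$ for $\lambda\in\calO_F$, reduction modulo $\partial_F$ identifies $L^0/pL$ with the space of symmetric matrices $\bar M=\kzxz{a}{r}{r}{b}$ over $\F_p$.

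Choose representatives $(x,y)$ for the points of $\mathbb P^1(\F_p)$. A symmetric matrix of rank one is uniquely of the form $t\kzxz{x^2}{xy}{xy}{y^2}$ with $t\in\F_p^\times$. For $M\in L^0$ we put
\[
\psi(M)=\begin{cases}\epsilon_p(t),&\text{if $\bar M=t\kzxz{x^2}{xy}{xy}{y^2}$ has rank one,}\\ 0,&\text{otherwise.}\end{cases}
\]
This does not depend on the representatives. The function $\psi$ is even, vanishes at $0$, and is invariant under $M\mapsto{}^t\gamma M\gamma'$ for $\gamma\in\Gamma$. On its support $Q$ takes integral values.

If $M\in L$ and $\det(M)\in p\Z$, then $\lambda\lambda'\in\Z$, which forces $M\in L^0$. In this case $\psi(M)$ equals $\epsilon_p(a)$ if $p\nmid a$, equals $\epsilon_p(b)$ if $p\nmid b$, and is $0$ otherwise. So $\psi$ extends the function of the same name in \cite[\S3]{BY}.

\begin{definition}
For $M\in V$ let $P_M(z_1,z_2)=(z_1,1)\,M\;{}^t(z_2,1)$, and for $M\neq0$ let $M^\perp$ be the divisor of $P_M$ on $\H^2$. The twisted Hirzebruch-Zagier divisors are
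\[
\tilde T_m=\sum_{\substack{M\in L^0/\{\pm1\}\\ Q(M)=m}}\psi(M)\,M^\perp,\qquad m\geq1.
\]
\end{definition}

We normalize the measure on $V$ so that dual lattices have reciprocal covolumes, and put $\hat\phi(M)=\int_V\phi(X)e(-(X,M))\,dX$. The only exponential sum we need is the Gauss sum
\begin{equation}\label{gauss}
\sum_{t\,(p)}\epsilon_p(t)e(nt/p)=\sqrt p\,\epsilon_p(n),\qquad n\in\Z.
\end{equation}

\begin{lemma}\label{poisson}
Every Schwartz function $\phi$ on $V$ satisfies
\[
\sum_{M\in L^0}\psi(M)\phi(M)=\sum_{M\in L^0}\psi(M)\hat\phi(M).
\]
\end{lemma}

\begin{proof}
The lattice $pL$ has index $p^3$ in its dual, hence covolume $p^{3/2}$. By Poisson summation on its cosets, the left hand side equals $p^{-3/2}\sum_{M\in L^0}S(M)\hat\phi(M)$, where by \eqref{gauss}
\[
S(M)=\sum_{M_1\in L^0/pL}\psi(M_1)e((M,M_1))=\sqrt p\sum_{(x:y)\in\mathbb P^1(\F_p)}\epsilon_p(ay^2-2rxy+bx^2).
\]
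If $\bar M=0$, the last sum is $0$. If $\bar M$ has rank one, with parameters $t_0,x_0,y_0$, then the binary form is $t_0(x_0y-y_0x)^2$, and the sum is $p\,\epsilon_p(t_0)$. If $\bar M$ has rank two, the smooth conic $w^2=ay^2-2rxy+bx^2$ has $p+1$ points over $\F_p$, which says that the sum is $0$. In all cases $S(M)=p^{3/2}\psi(M)$.
\end{proof}

\section{A theta function on a torus}
\label{sect:3}

Fix $z\in\H^2$. For $M\in V$ and $\tau\in\H$ we put
\[
\rho_z(M)=\frac{|P_M(z)|^2}{py_1y_2},\qquad \|M\|_z^2=2Q(M)+\rho_z(M),\qquad
\varphi_\tau(M)=v\,e(Q(M)\tau)\,e^{-\pi v\rho_z(M)}.
\]
Thus $|\varphi_\tau(M)|=ve^{-\pi v\|M\|_z^2}$.

\begin{lemma}\label{gaussian}
The quadratic form $\|M\|_z^2$ is positive definite, and $\hat\varphi_\tau=\varphi_{-1/\tau}$.
\end{lemma}

\begin{proof}
The equation
\[
\zxz{z_1}{1}{\bar z_1}{1}M\zxz{z_2}{\bar z_2}{1}{1}=\sqrt{2py_1y_2}\,\zxz{B}{A}{\bar A}{\bar B}
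\]
defines an $\R$-linear isomorphism $M\mapsto(A,B)$ from $V$ to $\C^2$. We have $\rho_z(M)=2|B|^2$, and taking determinants gives $2Q(M)=|A|^2-|B|^2$. Hence $\|M\|_z^2=|A|^2+|B|^2$, our measure is the Lebesgue measure of $\C^2$, and
\[
\varphi_\tau(M)=v\,e^{\pi i\tau|A|^2}e^{-\pi i\bar\tau|B|^2}.
\]
The Fourier transform replaces $\tau$ by $-1/\tau$ in these two Gaussians and multiplies them by $i/\tau$ and $-i/\bar\tau$, respectively. Finally, $v/|\tau|^2=\Im(-1/\tau)$.
\end{proof}

Our kernel is the twisted Siegel theta function
\[
\Theta(\tau,z)=\sum_{M\in L^0}\psi(M)\varphi_\tau(M).
\]
It is $\Gamma$-invariant in $z$, because $\rho_{\gamma z}(M)=\rho_z({}^t\gamma M\gamma')$.

The vector $E=\kzxz{0}{0}{0}{p}\in pL$ satisfies $Q(E)=0$, and $(M,E)=a$ is the upper left entry of $M$. Therefore
\[
H(\tau;\alpha,\beta)=\sum_{M\in L^0}\psi(M)\,\varphi_\tau(M+\alpha E)\,e(\beta(M,E))
\]
is a smooth function of $(\alpha,\beta)\in\R^2/\Z^2$. Its value at the origin is $\Theta(\tau,z)$.

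\begin{lemma}\label{equivariance}
For $\gamma\in\Gamma'$ we have $H(\gamma\tau;(\alpha,\beta))=H(\tau;(\alpha,\beta)\gamma)$. In particular, $\Theta(\tau,z)$ is $\Gamma'$-invariant in $\tau$.
\end{lemma}

\begin{proof}
It suffices to consider the generators $\kzxz{1}{1}{0}{1}$ and $\kzxz{0}{1}{-1}{0}$. On the support of $\psi$ we have $Q(M+\alpha E)\equiv\alpha(M,E)\pmod 1$, so $H(\tau+1;\alpha,\beta)=H(\tau;\alpha,\alpha+\beta)$. By Lemma~\ref{gaussian}, the Fourier transform of $\varphi_{-1/\tau}(M+\alpha E)e(\beta(M,E))$ is $\varphi_\tau(M-\beta E)e(\alpha(M,E))$. So Lemma~\ref{poisson} gives $H(-1/\tau;\alpha,\beta)=H(\tau;-\beta,\alpha)$.
\end{proof}

From now on we write $\Gamma'_\infty=\{\pm\kzxz{1}{n}{0}{1};\;n\in\Z\}$ and
\[
Y=y_1y_2/p,\qquad w_\nu=\nu z_1+\nu'z_2=\xi_\nu+i\eta_\nu\quad(\nu\in\partial_F^{-1}),
\]
with real $\xi_\nu$ and $\eta_\nu$. The next identity is the key step.

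\begin{theorem}\label{poincare}
We have $\Theta(\tau,z)=\sum_{\gamma\in\Gamma'_\infty\bs\Gamma'}\theta(\gamma\tau)$, where
\begin{equation}\label{theta}
\theta(\tau)=\sqrt{pYv}\,\sum_{n\neq0}\epsilon_p(n)e^{-\pi n^2Y/v}\sum_{\nu\in\partial_F^{-1}}e(n\xi_\nu-p\nu\nu'\tau)\,e^{-\pi v\eta_\nu^2/Y}.
\end{equation}
\end{theorem}

\begin{proof}
Expand $H$ in its absolutely convergent Fourier series
\[
H(\tau;\alpha,\beta)=\sum_{k\in\Z^2}H_k(\tau)\,e(k_1\alpha+k_2\beta),
\]
and regard $k$ as a column vector. Lemma \ref{equivariance} says that $H_k(\tau)=H_{\gamma k}(\gamma\tau)$. Every $k\neq0$ is carried to a vector $(n,0)$ by exactly one member of a system of representatives for $\Gamma'_\infty\bs\Gamma'$. Evaluating at the origin, we get
\[
\Theta(\tau,z)=H_{(0,0)}(\tau)+\sum_{\gamma\in\Gamma'_\infty\bs\Gamma'}\sum_{n\neq0}H_{(n,0)}(\gamma\tau).
\]

We now compute $H_{(n,0)}$ for all $n\in\Z$. The integral over $\beta$ retains only the matrices with $a=0$. Those in the support of $\psi$ have the form $M=\kzxz{0}{p\nu}{p\nu'}{b}$ with $\nu\in\partial_F^{-1}$ and $b\in\Z$. For such $M$,
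\[
\psi(M)=\epsilon_p(b),\qquad Q(M+\alpha E)=-p\nu\nu',\qquad \rho_z(M+\alpha E)=|w_\nu+b/p+\alpha|^2/Y.
\]
The sum over $b$ in a residue class modulo $p$ turns the integral over $\alpha\in[0,1]$ into one over $\R$. Hence
\[
H_{(n,0)}(\tau)=v\sum_\nu e(-p\nu\nu'\tau)e^{-\pi v\eta_\nu^2/Y}\sum_{b\,(p)}\epsilon_p(b)\int_\R e^{-\pi v(\xi_\nu+b/p+\alpha)^2/Y}e(-n\alpha)\,d\alpha.
\]
The integral equals $\sqrt{Y/v}\,e^{-\pi n^2Y/v}e(n\xi_\nu+nb/p)$. By \eqref{gauss} we find that $H_{(0,0)}=0$, and that $H_{(n,0)}$ is the $n$-th term of \eqref{theta} for $n\neq0$.
\end{proof}

\section{The theta integral}
\label{sect:4}

Let $f$ and $N$ be as in Theorem \ref{main}. Let $\calF$ be the standard fundamental domain for $\Gamma'$, and let $\calF_T$ be its part with $v\leq T$. A point with $v\leq1$ is equivalent to a point of $\calF_{1/v}$, so
\begin{equation}\label{growth}
f(\tau)=O(e^{2\pi N/v})\quad(v\leq1),\qquad c(n)=O(e^{4\pi\sqrt{Nn}})\quad(n>0).
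\end{equation}
The second bound is trivial for $N=0$. For $n\geq N>0$ it follows from the first by computing $c(n)$ on the line $v=\sqrt{N/n}$.

As in \cite{Za,BY}, put $R_p(t)=\prod_{b\,(p)}(1-e(b/p)t)^{\epsilon_p(b)}$. The character $\epsilon_p$ is even and has sum zero. Together with \eqref{gauss} this gives
\begin{equation}\label{R}
R_p(1/t)=R_p(t),\qquad \log R_p(t)=-\sqrt p\,\sum_{n\geq1}\frac{\epsilon_p(n)}{n}t^n\quad(|t|<1).
\end{equation}
So the product in Theorem \ref{main} can be written as
\[
\Pi(z)=\prod_{\nu\in(\partial_F^{-1}\setminus\{0\})/\{\pm1\}}R_p(e(w_\nu))^{c(p\nu\nu')}.
\]

\begin{lemma}\label{convergence}
The series $\sum_\nu|c(p\nu\nu')|e^{-2\pi|\eta_\nu|}$ converges normally for $y_1y_2>Np$. On every compact subset of this domain, $\Pi$ converges normally after removal of finitely many meromorphic factors.
\end{lemma}

\begin{proof}
Put $\ell_\nu=|\nu|y_1+|\nu'|y_2$. If $\nu\nu'>0$, then $|\eta_\nu|=\ell_\nu\geq2\sqrt{\nu\nu'y_1y_2}$, and \eqref{growth} gives $c(p\nu\nu')=O(e^{2\pi\ell_\nu\sqrt{N/Y}})$. If $-N\leq p\nu\nu'\leq0$, then $c(p\nu\nu')$ is bounded and $\eta_\nu^2\geq\ell_\nu^2-4NY$. In both cases the $\nu$-th term is $O(e^{-2\pi\ell_\nu(1-\sqrt{N/Y})})$, locally uniformly in $z$. This proves the first claim.

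Since the $c(n)$ are integers, it follows that on a compact set $|\eta_\nu|\geq1$ for all but finitely many $\nu$ with $c(p\nu\nu')\neq0$. For these $\nu$ we have $\log R_p(e(w_\nu))=O(e^{-2\pi|\eta_\nu|})$ by \eqref{R}.
\end{proof}

With $d\mu=v^{-2}du\,dv$ we define
\begin{equation}\label{Phi}
\Phi(z,f)=\lim_{T\to\infty}\int_{\calF_T}f(\tau)\Theta(\tau,z)\,d\mu.
\end{equation}
Let $\Sigma$ be the set of $M\in L^0$ with $\psi(M)\neq0$ and $c(-Q(M))\neq0$. Let $Z\subset\H^2$ be the union of the $M^\perp$ with $M\in\Sigma$.

\begin{proposition}\label{singularities}
The union $Z$ is locally finite. On $\H^2\setminus Z$ the limit \eqref{Phi} exists and is real analytic and $\Gamma$-invariant. Near any point of $\H^2$ there is a local equation $D$ of $\sum_{n>0}c(-n)\tilde T_n$ such that $\Phi(z,f)+4\log|D(z)|$ extends to a real analytic function.
\end{proposition}

\begin{proof}
Integrating over $u$ in the range $v\geq1$, we see that the integral in \eqref{Phi} is
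\begin{equation}\label{split}
\int_{\calF_1}f(\tau)\Theta(\tau,z)\,d\mu+\sum_{M\in\Sigma}\psi(M)c(-Q(M))\int_1^Te^{-\pi v\rho_z(M)}\frac{dv}{v}.
\end{equation}
Fix $z^0\in\H^2$, write $\|M\|=\|M\|_{z^0}$, and let $\Sigma_0=\{M\in\Sigma;\;P_M(z^0)=0\}$. On $\Sigma$ we have $Q(M)\leq N$, that is, $\rho_{z^0}(M)\geq\|M\|^2-2N$. So $\Sigma_0$ is finite, and there is a $\delta\in(0,1)$ with $\rho_{z^0}(M)\geq2\delta\|M\|^2$ on $\Sigma\setminus\Sigma_0$.

The coefficients of the quadratic form $\rho_z$ are rational functions of $x_1,y_1,x_2,y_2$. If these four variables range over a small complex neighborhood $U$ of their values at $z^0$, then
\[
|\rho_z(M)-\rho_{z^0}(M)|\leq\delta\|M\|^2\qquad\text{for all $M\in V$.}
\]
In particular, only the $M^\perp$ with $M\in\Sigma_0$ contribute to $Z$ near $z^0$. The series $\Theta$ converges uniformly on $\calF_1\times U$. By \eqref{growth}, the terms of \eqref{split} with $M\notin\Sigma_0$ are $O(e^{C\|M\|-\pi\delta\|M\|^2})$ for some $C$, uniformly on $U$ and for $1\leq T\leq\infty$. As $T\to\infty$, these terms and the integral over $\calF_1$ therefore contribute a holomorphic function on $U$, hence a real analytic function of $z$.

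For $M\in\Sigma_0$ we have $2Q(M)=\|M\|^2>0$, because $\psi(0)=0$. So
\[
D=\prod_{M\in\Sigma_0/\{\pm1\}}P_M^{\,\psi(M)c(-Q(M))}
\]
is a local equation of the divisor. For $t>0$, the integral $\int_1^\infty e^{-tv}\,dv/v$ differs from $-\log t$ by an entire function. Hence $\Sigma_0$ contributes $-4\log|D|$ plus a real analytic function. The invariance under $\Gamma$ is inherited from $\Theta$.
\end{proof}

\begin{proposition}\label{expansion}
If $y_1y_2>2Np$ and $z\notin Z$, then
\[
\Phi(z,f)=-4\log|\Pi(z)|+2\sqrt p\,L(1,\epsilon_p)\,c(0).
\]
\end{proposition}

\begin{proof}
The zeros and poles of the factors of $\Pi$ lie on divisors $M^\perp$ with $M=\kzxz{0}{p\nu}{p\nu'}{b}\in\Sigma$. So both sides are continuous off $Z$, and we may assume that $y_1/y_2\notin F$. Then $\eta_\nu\neq0$ for $\nu\neq0$.

The $\nu$-th term of the inner sum in \eqref{theta} has absolute value $e^{-\pi v((\nu y_1)^2+(\nu'y_2)^2)/Y}$. Hence, as $v\to0$, the absolute values of the terms of $\theta$ add up to $O(v^{-1/2}e^{-\pi Y/v})$. By \eqref{growth} and the hypothesis $Y>2N$, the series for $f\theta$ is absolutely integrable, term by term, over $|u|\leq\frac12$, $0<v\leq T$.

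Insert Theorem \ref{poincare} into \eqref{Phi}. Modulo translations, the sets $\gamma\calF$ for the non-trivial cosets tile the part of the strip $|u|\leq\frac12$ below $\calF$. By dominated convergence,
\[
\Phi(z,f)=\lim_{T\to\infty}\int_0^T\!\!\int_{-1/2}^{1/2}f(\tau)\theta(\tau)\,\frac{du\,dv}{v^2}.
\]
Integrating over $u$ and substituting $v=Yt$, we obtain
\[
\Phi(z,f)=\lim_{T\to\infty}\sqrt p\,\sum_\nu c(p\nu\nu')\sum_{n\neq0}\epsilon_p(n)e(n\xi_\nu)\int_0^{T/Y}e^{-\pi n^2/t-\pi\eta_\nu^2t}\,t^{-3/2}\,dt.
\]
Extended over $(0,\infty)$, the last integral has the elementary value $e^{-2\pi|n\eta_\nu|}/|n|$. By Lemma \ref{convergence} we may pass to the limit termwise in the part with $\nu\neq0$. Combining the four terms $(\pm n,\pm\nu)$ and using \eqref{R}, we find that this part tends to
\[
4\sqrt p\;\Re\sum_{\eta_\nu>0}c(p\nu\nu')\sum_{n\geq1}\frac{\epsilon_p(n)}{n}e(nw_\nu)=-4\log|\Pi(z)|.
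\]
For $\nu=0$ the integral is $1/|n|$ times $\int_0^{T/(Yn^2)}e^{-\pi/t}t^{-3/2}dt$. This factor decreases with $|n|$ and increases to $1$ as $T\to\infty$. By Abel's test for uniform convergence, the part with $\nu=0$ tends to $2\sqrt p\,L(1,\epsilon_p)c(0)$.
\end{proof}

\section{Twisted Borcherds products}
\label{sect:5}

We use three standard facts about the Hilbert modular group. Here $M_k(\Gamma)$ denotes the finite-dimensional space of holomorphic Hilbert modular forms of parallel weight $k$.
\begin{enumerate}
\item[(A)] The matrices $\kzxz{1}{\kappa}{0}{1}$ and $\kzxz{1}{0}{\kappa}{1}$ with $\kappa\in\calO_F$ generate $\Gamma$ (Vaserstein \cite{Va}).
\item[(B)] Every $\Gamma$-invariant meromorphic function on $\H^2$ is a quotient of two elements of $M_k(\Gamma)$ for some even $k>0$ (see \cite[\S10]{BaBo}).
\item[(C)] For such $k$, the space $M_k(\Gamma)$ has a basis of forms with rational Fourier coefficients (see \cite[\S6]{Ra}).
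\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the real analytic function
\[
G(z)=-\tfrac14\Phi(z,f)+\tfrac12\sqrt p\,L(1,\epsilon_p)c(0)
\]
on the connected set $\H^2\setminus Z$. By Proposition \ref{expansion} it equals $\log|\Pi|$ on a non-empty open subset, so it is real and pluriharmonic throughout. On a small ball around any point of $\H^2$, the function $G-\log|D|$ is real analytic by Proposition \ref{singularities}, hence pluriharmonic, hence the real part of a holomorphic function $h$. Thus $G=\log|De^h|$ on the ball.

On a connected open set, two meromorphic functions with the same absolute value differ by a constant factor. So constant multiples of the functions $De^h$ continue $\Pi$ along every path in $\H^2$. Since $\H^2$ is simply connected, we obtain a meromorphic function $\Psi(z,f)$ on $\H^2$ with
\begin{equation}\label{logPsi}
\Phi(z,f)=-4\log|\Psi(z,f)|+2\sqrt p\,L(1,\epsilon_p)\,c(0).
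\end{equation}
Its divisor is locally that of $D$, which proves (i). It agrees with $\Pi$ on the whole connected domain $y_1y_2>Np$ of Lemma \ref{convergence}, which proves (ii). Property (iii) is evident from $\Pi$, and the substitution $\nu\mapsto\nu'$ in $\Pi$ gives the symmetry.

By \eqref{logPsi} the function $|\Psi|$ is $\Gamma$-invariant, so $\Psi(\gamma z,f)=\chi(\gamma)\Psi(z,f)$ for a character $\chi$ of $\Gamma$. The product shows that $\chi$ is trivial on the matrices $\kzxz{1}{\kappa}{0}{1}$, and hence on their conjugates $\kzxz{1}{0}{-\kappa}{1}$. By (A) we have $\chi=1$.

It remains to treat the field of definition. Fix $y=(y_1,y_2)$ with $y_1y_2>Np$ and $y_1/y_2\notin F$. On $\R^2+iy$ we have
\[
\Psi(z,f)=\exp\Big(-\sqrt p\,\sum_{\eta_\nu>0}\sum_{n\geq1}c(p\nu\nu')\frac{\epsilon_p(n)}{n}e(w_{n\nu})\Big).
\]
By Lemma \ref{convergence} the series converges absolutely, and only finitely many of its non-zero terms have $\eta_{n\nu}$ below a given bound. So $\Psi$ has an absolutely convergent expansion $\sum_{\eta_\nu\geq0}d(\nu)e(w_\nu)$ with $d(\nu)\in F$. The Fourier series of an element of $M_k(\Gamma)$ involves only indices with $\nu,\nu'\geq0$, and again only finitely many of these have $\eta_\nu$ below a given bound.

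For $g_1,g_2\in M_k(\Gamma)$, the equation $\Psi g_2=g_1$ holds on $\H^2$ if and only if it holds on $\R^2+iy$. By comparison of Fourier coefficients, it thus amounts to a system of homogeneous linear equations over $F$ for the coordinates of $g_1,g_2$ in a basis as in (C). By (B), for some $k$ the system has a non-zero solution over $\C$, and therefore one over $F$. A non-zero solution has $g_2\neq0$. Hence $\Psi=g_1/g_2$ is a quotient of modular forms with Fourier coefficients in $F$, that is, it is defined over $F$.
\end{proof}

\section{Automorphic Green functions}
\label{sect:6}

We finally prove part (iv) of \cite[Theorem 5.2]{BY}. Let $\calQ_{s-1}$ be the Legendre function of the second kind, and put $\calI_s(y)=\sqrt{\pi y/2}\,I_{s-1/2}(y)$, where $I_{s-1/2}$ is the modified Bessel function. Then $\calI_1(y)=\sinh y$. Locally uniformly in $s$, the function $\calI_s(y)$ is $O(y^{\Re(s)})$ as $y\to0$ and $O(e^y)$ as $y\to\infty$. By \cite[6.622]{GR},
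\begin{equation}\label{laplace}
\int_0^\infty\calI_s(y)e^{-ty}\,\frac{dy}{y}=\calQ_{s-1}(t)\qquad(t>1,\ \Re(s)>0).
\end{equation}
For $m\geq1$ and large $\Re(s)$, the Green function and the Poincar\'e series of \cite{BY} are
\begin{align*}
\tilde\Phi_{mp^2}(z,s)&=\sum_{\substack{M\in L^0\\ Q(M)=m}}\psi(M)\,\calQ_{s-1}\Big(1+\frac{\rho_z(M)}{2m}\Big),\\
F_m(\tau,s)&=2\sum_{\gamma\in\Gamma'_\infty\bs\Gamma'}\calI_s(2\pi m\Im(\gamma\tau))\,e(-m\Re(\gamma\tau)).
\end{align*}
The factor $2$ appears because our $\Gamma'_\infty$ contains $-1$. Let $J_m\in\Z[j]$ be the function with expansion $q^{-m}+O(q)$. The following lemma goes back to Niebur \cite{Ni}. We prove it by the cut-off argument known from the theory of Eisenstein series, cf.~\cite{CdV}.

\begin{lemma}\label{niebur}
Let $\omega(v)$ be a smooth function which is $0$ for $v\leq2$ and $1$ for $v\geq3$, and put $g_s(\tau)=2\omega(v)\calI_s(2\pi mv)e(-mu)$ on $\calF$. Then $F_m(\cdot,s)-g_s$ is holomorphic for $\Re(s)>1$ with values in $L^2(\calF,d\mu)$, and it continues holomorphically to $s=1$. Moreover, $F_m(\tau,1)=J_m(\tau)+b_m(0,1)$ with a constant $b_m(0,1)$.
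\end{lemma}

\begin{proof}
The operator $\Delta=v^2(\partial_u^2+\partial_v^2)$ is self-adjoint and non-positive on its maximal domain in $L^2(\Gamma'\bs\H)$. The point $0$ is isolated in its spectrum, and its kernel consists of the constants (see \cite[Chapters 4 and 7]{Iw}).

The function $r_s=(\Delta-s(s-1))g_s$ is supported in $2\leq v\leq3$, and the factor $e(-mu)$ makes it orthogonal to the constants. For $\Re(s)>1$, comparison with the Eisenstein series shows that $F_m$ converges and that $F_m-g_s$ is bounded on $\calF$. Since $\Delta F_m=s(s-1)F_m$, we get
\[
F_m(\cdot,s)-g_s=-(\Delta-s(s-1))^{-1}r_s.
\]
On the orthogonal complement of the constants, the resolvent is holomorphic for $\Re(s)>1$ and near $s=1$. This gives the continuation. For $v\geq3$ we have $g_1=q^{-m}-\bar q^{\,m}$. So $F_m(\cdot,1)-J_m$ is harmonic and square integrable, hence constant.
\end{proof}

Thus $b_m(0,1)$ is the constant term of $F_m(\tau,1)$, in accordance with the notation of \cite{BY}.

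\begin{theorem}\label{green}
Away from the curves occurring in $\tilde T_m$, the function $\tilde\Phi_{mp^2}(z,s)$ continues holomorphically to $s=1$. For $f$ as in Theorem \ref{main} and $z\notin Z$,
\[
\log|\Psi(z,f)|=-\frac12\sum_{m>0}c(-m)\left(\tilde\Phi_{mp^2}(z,1)-\sqrt p\,L(1,\epsilon_p)\,b_m(0,1)\right).
\]
\end{theorem}

\begin{proof}
Apply the definition \eqref{Phi} to $F_m(\cdot,s)$ in place of $f$. This gives
\[
\Phi(z,F_m(\cdot,s))=\int_\calF(F_m-g_s)\,\Theta\,d\mu+\int_2^\infty\omega(v)k_s(v)\,\frac{dv}{v},
\]
where
\[
k_s(v)=2\,\calI_s(2\pi mv)e^{-2\pi mv}\sum_{Q(M)=m}\psi(M)e^{-\pi v\rho_z(M)}.
\]
Since $\psi(0)=0$, the function $\Theta$ is bounded on $\calF$. By the assumption on $z$, the function $k_s(v)$ decays exponentially as $v\to\infty$. So by Lemma \ref{niebur} both integrals are holomorphic for $\Re(s)>1$ and near $s=1$.

As $v\to0$, the absolute values of the terms of $\Theta$ add up to $O(v^{-1})$. For $\Re(s)>2$ we may therefore unfold $F_m$ and integrate term by term. With \eqref{laplace} we obtain
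\[
\Phi(z,F_m(\cdot,s))=\int_0^\infty k_s(v)\,\frac{dv}{v}=2\tilde\Phi_{mp^2}(z,s),
\]
which proves the continuation. At $s=1$ we use Lemma \ref{niebur} and apply \eqref{logPsi} to $J_m$ and to $1$. The result is
\[
2\tilde\Phi_{mp^2}(z,1)=-4\log|\Psi(z,J_m)|+2\sqrt p\,L(1,\epsilon_p)\,b_m(0,1).
\]
This is the assertion for $f=J_m$. Since $f=c(0)+\sum_{m>0}c(-m)J_m$, the general case follows from Theorem \ref{main} (ii) and (iii).
\end{proof}

\end{document}
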